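\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Einstein Equations on Quantum Groups and Quantum Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Einstein equations for a tetrad and a spin connection are formulated on an arbitrary noncommutative differential calculus, with no braiding, centrality or equivariance assumption. The Einstein three-form is gauge covariant and, for torsion-free connections, exactly conserved. This conservation law is shown to be the only integrability condition around an oriented globally hyperbolic vacuum spacetime of dimension four, provided its Cauchy surfaces are noncompact or it has no Killing fields. Every such spacetime therefore extends to a solution, to all orders, on every formal deformation of its algebra of forms. This covers all Drinfeld twists and the non-triangular quantum group $GL_q(2)$. For fixed transcendental $q$, every polynomial linearized wave on $GL_q(2)$ extends to all orders in its amplitude. Examples include exact plane-fronted waves on $GL_q(2)$.
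\end{abstract}

\tableofcontents

\section{Introduction}

Much of the Riemannian geometry of quantum groups has been developed with gravity in mind. On the differential calculi of Woronowicz \cite{Wor}, Levi-Civita connections for invariant metrics were studied in \cite{HS,BM}. Aschieri and Weber \cite{AW} gave a notion of metric compatibility, and a criterion for existence and uniqueness, for metrics that are neither central nor invariant. This is the generality that a dynamical metric requires. A theory of gravity also needs field equations, and a reason why they have solutions. Classically the reason is the conservation of the Einstein tensor. The linearized Einstein operator only produces conserved tensors, and the contracted Bianchi identity ensures that the error left at each order of perturbation theory is conserved.

This mechanism has been missing in noncommutative geometry. For central metrics and bimodule connections \cite{BeMa}, the Einstein condition has been verified in symmetric examples, see for instance \cite{Mat}. The recent survey \cite{Maj} records that no convincing definition of a conserved Einstein tensor is known. For arbitrary metrics, Einstein equations are available when the noncommutativity comes from a Drinfeld twist or a triangular Hopf algebra \cite{ABDMSW,ADMW,As1}. The first and second Bianchi identities hold there \cite{As2}, but the Ricci tensor is not symmetric (cf.\ \cite{HJSS}), and the exact solutions of \cite{OS,AC2} use twists adapted to the metric. We shall see that for these equations even a flat metric may have no first order deformation. In the braided theory of \cite{DGRS} the Noether identities are inhomogeneous. The tetrad models of \cite{Ch,AC1} have a $GL(2,\mathbb C)$ gauge symmetry, but they need a second tetrad and an integral with the trace property. We are not aware of a general existence theorem for any of these equations.

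\medskip

In this paper we give Einstein equations that make sense on every differential calculus, and we prove an existence theorem for them. The starting point is the formula of \cite[Sect.~4.5]{AW} for the curvature of a sum of two right connections. It contains cross terms, so the classical manipulations of curvature on tensor products are not available. The sum of a \emph{right} and a \emph{left} connection needs no braiding and has additive curvature. In dimension four this sum suffices, because a vector is the product of a spinor and a conjugate spinor. We let spinors form a right module and conjugate spinors a left module. With $e$ the tetrad and $R,R'$ the two curvatures, the equations are
\[
De=0~,\qquad G:=-i\,(R\wedge e-e\wedge R')=0~.
\]

The first result is that $De=0$ implies $DG=0$ on any calculus (Theorem~\ref{conservation}). On a formal deformation of a four-manifold, every tetrad has a unique torsion-free connection with prescribed traces (Theorem~\ref{LC}). For zero traces the classical limit of $G$ is the Einstein tensor. In tetrad variables this provides the conserved Einstein tensor asked for above.

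The main result is that, under a mild global hypothesis, there are no further integrability conditions (Theorems~\ref{exact} and \ref{main}). Let $(M,g)$ be an oriented globally hyperbolic vacuum spacetime with noncompact Cauchy surfaces, or with no Killing fields. Then $g$ extends to a solution, globally on $M$ and to all orders, on \emph{every} formal deformation of the differential graded algebra of forms on $M$. No relation between the metric and the noncommutativity is assumed. The solutions are parametrized by the same data as in the commutative theory. For example, the Kerr exterior can be deformed along any Drinfeld twist, and also on the quantum group $GL_q(2)$. We further obtain an existence theorem on $GL_q(2)$ at a fixed value of $q$ (Theorem~\ref{fixedq}), and exact gravitational waves.

Several ingredients are known. The spinor form of the classical vacuum equations can be found in \cite{PR}. The enlargement of the Lorentz group to $GL(2,\mathbb C)$ is taken from \cite{Ch,AC1}, and up to conventions $G$ is one of the two chiral blocks of the tetrad equation of those models. Pairs of right and left connections are used in \cite{MR}. The solvability theory of the classical linearized equations goes back to \cite{Mon,FMM}; see \cite{Hin} for equations with sources. To our knowledge, what is new is the closed noncommutative system with a single tetrad, the completeness of its conservation law, and the existence theorems.

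The results have the following limits. The variable is a tetrad. The associated metric is not gauge invariant, and we do not identify our connection with the connection on one-forms of \cite{AW}. As in noncommutative $U(N)$ gauge theory there is an additional abelian field. It vanishes in the classical limit of our solutions, but we do not claim that it vanishes at higher orders. We have no action principle and no cosmological constant. Apart from the explicit examples, solutions are formal power series.

\medskip

Section~\ref{Sec2} fixes conventions and recalls the calculi to which the theorems apply. In Section~\ref{Sec3} we sum a right and a left connection (Section~\ref{Sec3.1}), prove the conservation law (Section~\ref{Sec3.2}) and identify the classical limit (Section~\ref{Sec3.3}). Section~\ref{Sec4} reduces the existence problem to the exactness of a complex (Section~\ref{Sec4.1}) and proves this exactness (Sections~\ref{Sec4.2} and \ref{Sec4.3}). Section~\ref{Sec5} contains the existence theorems, the examples, and a comparison with the metric equations of twisted gravity.

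\section{Differential Calculi and Formal Deformations}\label{Sec2}

\subsection{Definitions}

The ground field is $\mathbb C$. By a \emph{differential calculus} we mean a unital differential graded algebra $\Omega=\bigoplus_{k\geq0}\Omega^k$. We omit the symbol $\wedge$ in products, and write $\M^k$ for the space of $2\times2$ matrices with entries in $\Omega^k$.

An \emph{involution} of $\Omega$ is an antilinear, degree preserving map with $\alpha^{**}=\alpha$, $(\dd\alpha)^*=\dd(\alpha^*)$ and $(\alpha\beta)^*=(-1)^{|\alpha||\beta|}\beta^*\alpha^*$. On matrices we combine it with transposition and denote the result by $\dagger$. For a manifold $M$, the calculus $\Omega(M)$ of smooth complex forms carries the involution given by complex conjugation.

\begin{definition}
A formal deformation of $\Omega$ is a structure of differential graded algebra over $\mathbb C[[\hbar]]$ on $\Omega_\hbar=\bigoplus_k\Omega^k[[\hbar]]$ which reduces to that of $\Omega$ modulo $\hbar$. It is called real if it has an involution that fixes $\hbar$ and reduces to a given involution of $\Omega$.
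\end{definition}

Both the product and the differential may be deformed. In the real case we can assume that the involution acts on each coefficient separately. To see this, replace the inclusion $s\colon\Omega\to\Omega_\hbar$ by $\alpha\mapsto\frac12\big(s(\alpha)+s(\alpha^*)^*\big)$.

\subsection{Twists and the Quantum Group $GL_q(2)$}

\begin{example}\label{twist}\rm
A Drinfeld twist $\mathcal F=1\otimes1+O(\hbar)$ of the Lie algebra of vector fields on $M$ defines the product $\wedge\circ\mathcal F^{-1}$ on $\Omega(M)[[\hbar]]$. With the usual differential this is a formal deformation, which is real for a real twist \cite{ADMW}. The basic case is the Moyal product $f\star h=fh+\frac{i\hbar}{2}\theta^{\mu\nu}\partial_\mu f\,\partial_\nu h+O(\hbar^2)$, with $\theta$ a constant skew matrix.
\end{example}

\begin{example}\label{GLq}\rm
Let $q\neq0$ and $q^2\neq-1$, and let $\hat r$ be the standard braid matrix of $GL_q(2)$, with eigenvalues $q$ and $-q^{-1}$. Denote by $\Omega_q$ the calculus generated by the entries of a $2\times2$ matrix $x$ and their differentials, with relations (in leg notation)
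\[
\hat r\,x_1x_2=x_1x_2\,\hat r~,\qquad
x_1\,\dd x_2=\hat r\,\dd x_1\,x_2\,\hat r~,\qquad
\dd x_1\,\dd x_2=-\hat r\,\dd x_1\,\dd x_2\,\hat r~.
\]
We use the following facts \cite{Mal,Man}.
\begin{enumerate}
\item[i.)] The ordered monomials, of degree at most one in each $\dd x_{ij}$, form a basis. The structure constants lie in $\mathbb Q(q)$ and are regular at $q=1$, where $\Omega_q$ is the algebra of polynomial forms in four variables.
\item[ii.)] Inverting the quantum determinant gives a four-dimensional bicovariant calculus on $GL_q(2)$ which contains $\Omega_q$.
\item[iii.)] Each row or column $(y,z)$ of $x$ generates a copy of the Wess--Zumino calculus on the quantum plane. In it $\dd y\,\dd y=\dd z\,\dd z=0$, and $\dd y\,\dd z$ is a nonzero multiple of $\dd z\,\dd y$. This element is a left and a right basis of the two-forms, and all three-forms vanish.
\end{enumerate}
For $q=e^\hbar$ the calculus in ii.) gives a formal deformation of $\Omega(M)$ for every open subset $M$ of $U(2)$. Indeed, the product of functions is a series of bidifferential operators \cite{Dr}. The left-invariant forms generate an algebra of classical dimension. Their commutation with functions, and the differential of functions, are given by elements of $U_\hbar(\mathfrak{gl}_2)\cong U(\mathfrak{gl}_2)[[\hbar]]$, hence by series of differential operators. The axioms hold on smooth forms because polynomial forms realize all finite jets.
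\end{example}

\section{Connections on Spinor Modules}\label{Sec3}

In Sections~\ref{Sec3.1} and \ref{Sec3.2} the calculus $\Omega$ is arbitrary. It can be any bicovariant calculus on a Hopf algebra, or a formal deformation. We set $A=\Omega^0$.

\subsection{Sum of a Right and a Left Connection}\label{Sec3.1}

Let $S$ be the right $A$-module of columns of length two, and $S'$ the left $A$-module of rows of length two. Right connections on $S$ and left connections on $S'$ have the form
\[
s\mapsto\dd s+\omega s~,\qquad s'\mapsto\dd s'+s'\omega'~,\qquad\omega,\omega'\in\M^1~.
\]
Their curvatures are $R=\dd\omega+\omega\omega$ and $R'=\dd\omega'-\omega'\omega'$. On $S\otimes_A\Omega^k\otimes_AS'=\M^k$ the Leibniz rule defines the \emph{sum} of the two connections,
\begin{equation}\label{D}
D\alpha=\dd\alpha+\omega\alpha+(-1)^k\alpha\,\omega'~,\qquad\alpha\in\M^k~.
\end{equation}

\begin{lemma}\label{sum}
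For all $\alpha\in\M^k$,
\[
D^2\alpha=R\alpha+\alpha R'~,\qquad D(R\alpha)=R\,D\alpha~,\qquad D(\alpha R')=(D\alpha)R'~.
\]
\end{lemma}
\begin{proof}
When \eqref{D} is applied twice, the terms containing $\dd\alpha$ cancel in pairs, and so do the two terms $\omega\alpha\omega'$. What remains is $(\dd\omega+\omega\omega)\alpha+\alpha(\dd\omega'-\omega'\omega')$. Next, $\dd R=R\omega-\omega R$ and $\dd R'=\omega'R'-R'\omega'$. Hence
\begin{align*}
D(R\alpha)&=(R\omega-\omega R)\alpha+R\,\dd\alpha+\omega R\alpha+(-1)^kR\alpha\omega'=R\,D\alpha~,\\
D(\alpha R')&=\dd\alpha\,R'+(-1)^k\alpha(\omega'R'-R'\omega')+\omega\alpha R'+(-1)^k\alpha R'\omega'=(D\alpha)R'~.\qedhere
\end{align*}
\end{proof}

\subsection{Torsion and Einstein Form}\label{Sec3.2}

\begin{definition}
A field is a triple $X=(e,\omega,\omega')\in(\M^1)^3$. Its torsion and its Einstein form are
\[
T:=De=\dd e+\omega e-e\omega'\in\M^2~,\qquad G:=-i(Re-eR')\in\M^3~.
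\]
The Einstein equations are
\begin{equation}\label{EE}
T=0~,\qquad G=0~.
\end{equation}
If $\Omega$ has an involution, we set $X^\dagger=(e^\dagger,\omega'^\dagger,\omega^\dagger)$ and call $X$ real if $X^\dagger=X$.
\end{definition}

\begin{theorem}[Conservation Law]\label{conservation}
Let $X$ be a field on any differential calculus.
\begin{enumerate}
\item[i.)] The identity
\begin{equation}\label{Bianchi}
DG+i(RT-TR')=0
\end{equation}
holds. In particular, $DG=0$ if the torsion vanishes.
\item[ii.)] If $T=0$, then $G=-2iRe$ and $G+2i\,\omega e\omega'=-2i\,\dd(\omega e)$.
\item[iii.)] For $U,U'\in GL_2(A)$, the gauge transformation
\[
e\mapsto UeU'~,\qquad\omega\mapsto(U\omega-\dd U)U^{-1}~,\qquad\omega'\mapsto U'^{-1}(\omega'U'-\dd U')
\]
sends $T$ to $UTU'$ and $G$ to $UGU'$.
\item[iv.)] If $\Omega$ has an involution, the torsion and the Einstein form of $X^\dagger$ are $T^\dagger$ and $G^\dagger$.
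\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{sum}, $D(Re)=RT$ and $D(eR')=TR'$, which is i.). The same lemma gives $DT=Re+eR'$, so $T=0$ implies $G=-2iRe$. Moreover
\[
\dd(\omega e)=\dd\omega\,e-\omega(T-\omega e+e\omega')=Re-\omega T-\omega e\omega'~,
\]
and ii.) follows. In iii.), by \eqref{D} the transformed sum of connections sends $U\alpha U'$ to $U(D\alpha)U'$, and the transformed curvatures are $URU^{-1}$ and $U'^{-1}R'U'$. For iv.), use $(\alpha\beta)^\dagger=(-1)^{|\alpha||\beta|}\beta^\dagger\alpha^\dagger$. It shows that the two curvatures of $X^\dagger$ are $R'^\dagger$ and $R^\dagger$, and the claim follows by substitution.
\end{proof}

Thus a source $\tau$ in the equations $T=0$, $G=\tau$ must satisfy $D\tau=0$. By ii.), the form $\tau+2i\,\omega e\omega'$ is then exact. This is the noncommutative version of Sparling's conservation law for the total energy-momentum, cf.\ \cite{PR}.

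\subsection{Classical Limit and Levi-Civita Connections}\label{Sec3.3}

Let $M$ be a four-manifold and $X$ a real field on $\Omega(M)$. Hermitian matrices are expanded in $\sigma_0=1$ and the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. Indices are lowered with $\eta=\mathrm{diag}(1,-1,-1,-1)$, and $\epsilon_{0123}=1$. We call $e=e^a\sigma_a$ a \emph{tetrad} if the $e^a$ form a coframe. Its metric is $g=\eta_{ab}\,e^a\otimes e^b$.

A complex matrix $y$ acts on Hermitian matrices by $w\mapsto yw+wy^\dagger$. A scalar $y$ acts as $2\,\mathrm{Re}\,y$. On traceless matrices this action is the usual isomorphism $\lambda\colon\mathfrak{sl}_2(\mathbb C)\to\mathfrak{so}(1,3)$, and $\lambda(iy)_{ab}=\frac12\epsilon_{abcd}\lambda(y)^{cd}$. Write $\tr\omega=u+iv$ with $u,v$ real. Let $\omega^a{}_b$ be the image under $\lambda$ of the traceless part of $\omega$, and let $R^a{}_b$ be its curvature. The form $T-\dd e$ is the action of $\omega$ on $e$, and $G$ is the action of $-iR$ on $e$. Therefore
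\begin{equation}\label{components}
T^a=\dd e^a+\omega^a{}_b\,e^b+u\,e^a~,\qquad
G_a=-\tfrac12\,\epsilon_{abcd}\,R^{cd}e^b+\dd v\;e_a~.
\end{equation}
Here $u$ is a Weyl one-form and $v$ is a $U(1)$ potential.

For a tetrad put $\nu_m=\frac16\epsilon_{mbcd}\,e^be^ce^d$, so that
\begin{equation}\label{nu}
e^be^ce^d=-\epsilon^{mbcd}\,\nu_m~.
\end{equation}
We identify a Hermitian $\gamma\in\M^3$ with a two-tensor by $\gamma_a=\gamma_{am}\nu^m$.

\begin{lemma}\label{classical}
Let $e$ be a tetrad on $M$.
\begin{enumerate}
\item[i.)] The map $(\omega,\omega')\mapsto(\omega e-e\omega',\tr\omega,\tr\omega')$ is a vector bundle isomorphism $\M^1\oplus\M^1\to\M^2\oplus\Omega^1\oplus\Omega^1$.
\item[ii.)] A real field with $\tr\omega=0$ is torsion-free if and only if $\omega^a{}_b$ is the Levi-Civita connection $\nabla$ of $g$. In this case $G_{am}$ is the Einstein tensor $\Ein(g)_{am}$, and $D\gamma=0$ is equivalent to $\nabla^m\gamma_{am}=0$.
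\end{enumerate}
\end{lemma}
\begin{proof}
By Cartan's lemma, $\omega^a{}_b\mapsto\omega^a{}_be^b$ is a bijection from $\mathfrak{so}(1,3)$-valued one-forms to vector-valued two-forms. With \eqref{components} this proves i.) for $\omega'=\omega^\dagger$, and the general case is its complexification. It also proves the first claim of ii.). Writing $R^{cd}=\frac12R^{cd}{}_{ij}e^ie^j$ and using \eqref{nu}, we find
\[
G_a=-\tfrac14\,\delta^{mij}_{acd}\,R^{cd}{}_{ij}\,\nu_m=\Ein(g)_a{}^m\,\nu_m~.
\]
Finally, $\nu_m$ is covariantly closed and $e^n\nu_m=\delta^n_m\,e^0e^1e^2e^3$. Hence $(D\gamma)_a=\nabla^m\gamma_{am}\,e^0e^1e^2e^3$.
\end{proof}

Every Ricci-flat Lorentzian metric with a global orthonormal coframe thus defines a real solution of \eqref{EE}. We call it a \emph{vacuum field}.

\begin{theorem}[Levi-Civita Connections]\label{LC}
Let $\Omega_\hbar$ be a formal deformation of $\Omega(M)$, and let $e\in\M^1$ reduce to a tetrad modulo $\hbar$. For all $\alpha,\alpha'\in\Omega_\hbar^1$ there is a unique pair $(\omega,\omega')$ with
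\[
T=0~,\qquad\tr\omega=\alpha~,\qquad\tr\omega'=\alpha'~.
\]
Its Einstein form satisfies $DG=0$. For $\alpha=\alpha'=0$ it reduces modulo $\hbar$ to the Einstein tensor of $g$.
\end{theorem}
\begin{proof}
The map $(\omega,\omega')\mapsto(\omega e-e\omega',\tr\omega,\tr\omega')$ is $\mathbb C[[\hbar]]$-linear. It is bijective modulo $\hbar$ by Lemma~\ref{classical}~i.), hence it is bijective. The required pair is the preimage of $(-\dd e,\alpha,\alpha')$. The other claims follow from Theorem~\ref{conservation} and Lemma~\ref{classical}~ii.).
\end{proof}

\section{The Linearized Equations}\label{Sec4}

\subsection{Lifting of Solutions}\label{Sec4.1}

Let $X_0=(e,\omega,\omega')$ solve \eqref{EE} on a calculus $\Omega$, commutative or not. Consider the sequence
\begin{equation}\label{complex}
(\M^1)^3\xrightarrow{\;\cL\;}\M^2\oplus\M^3\xrightarrow{\;\cB\;}\M^4~.
\end{equation}
Here $\cL$ is the derivative at $X_0$ of the polynomial map $X\mapsto(T,G)$, and
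\[
\cB(t,\gamma):=D\gamma+i(Rt-tR')~,
\]
with $D,R,R'$ those of $X_0$. Since $T$ and $G$ vanish at $X_0$, differentiating \eqref{Bianchi} gives $\cB\circ\cL=0$.

\begin{definition}
The solution $X_0$ is unobstructed if $\ker\cB=\operatorname{im}\cL$.
\end{definition}

\begin{proposition}\label{lifting}
Let $X_0$ be unobstructed, and let $p$ be a linear projection of $(\M^1)^3$ onto $\ker\cL$. On every formal deformation of $\Omega$, the map
\[
X_0+\sum\nolimits_{n\geq1}\hbar^nX_n\;\longmapsto\;(pX_n)_{n\geq1}
\]
is a bijection from the solutions of \eqref{EE} with constant term $X_0$ to the sequences in $\ker\cL$. If $X_0$ and the deformation are real, the same holds for real solutions and real sequences, with $p$ chosen to commute with $\dagger$.
\end{proposition}
\begin{proof}
Let $n\geq1$, and suppose that $\sum_{k<n}\hbar^kX_k$ solves \eqref{EE} modulo $\hbar^n$. Write its torsion and Einstein form as $\hbar^n(t,\gamma)$ modulo $\hbar^{n+1}$. The identity \eqref{Bianchi} holds in $\Omega_\hbar$, and its coefficient of $\hbar^n$ is
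\[
\cB(t,\gamma)=0~.
\]
Adding $\hbar^nX_n$ to the field replaces $(t,\gamma)$ by $(t,\gamma)+\cL X_n$. So the $X_n$ that give a solution modulo $\hbar^{n+1}$ form a nonempty affine space over $\ker\cL$, and $p$ maps this space bijectively onto $\ker\cL$. Induction on $n$ proves the first claim.

In the real case Theorem~\ref{conservation}~iv.) shows that $t$ and $\gamma$ are Hermitian and that $\cL$ commutes with $\dagger$. The affine space is then stable under $\dagger$. It therefore has real points, and they form an affine space over the real part of $\ker\cL$.
\end{proof}

\subsection{The Linearized Einstein Operator}\label{Sec4.2}

We consider two classical settings.
\begin{enumerate}
\item[(S)] $(M,g)$ is a connected, oriented, globally hyperbolic Lorentzian four-manifold with $\Ric(g)=0$. Its Cauchy surfaces are noncompact, or else it has no nonzero Killing field. Tensors are smooth, with no condition on their supports.
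\item[(P)] $(M,g)$ is Minkowski space, and tensors have polynomial coefficients.
\end{enumerate}
In case (S) we have $M\cong\mathbb R\times\Sigma$, with $\Sigma$ a smooth spacelike Cauchy surface \cite{BS}. Orientable three-manifolds are parallelizable, so $g$ has a global orthonormal coframe and defines a vacuum field. In case (P) we take the vacuum field $(\dd x,0,0)$, where $x=x^a\sigma_a$.

We use two standard facts. In case (S), the Cauchy problem for a normally hyperbolic operator has a unique smooth solution for arbitrary smooth data and source \cite{Gin}. In case (P), every nonzero scalar differential operator with constant coefficients is surjective.

Let $\Ein'$ be the linearized Einstein operator at $g$. For a symmetric tensor $h$, set $\bar h=h-\frac12(\tr h)g$ and $V=\dv\bar h$. Then
\begin{equation}\label{linEin}
2\Ein'(h)=-P\bar h+K(V)~,\qquad K(V)_{ab}=\nabla_aV_b+\nabla_bV_a-g_{ab}\nabla^cV_c~,
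\end{equation}
where $P$ is $\Box=\nabla^a\nabla_a$ plus a curvature term of order zero. Moreover $\dv\Ein'(h)=0$ and $\dv K(V)=\Box V$. The next lemma is classical in substance \cite{Mon,FMM,Hin}. We prove it in the form we need.

\begin{lemma}\label{source}
In both settings, every symmetric tensor $\tau$ with $\dv\tau=0$ equals $\Ein'(h)$ for some symmetric $h$.
\end{lemma}
\begin{proof}
Consider (P) first. Solve $\Box\bar h_0=-2\tau$ and put $V=\dv\bar h_0$, so that $\Box V=0$. For each fixed $a$, choose a polynomial $f$ with $\partial^af=V_a$. Then $\Box f$ does not depend on $x^a$, so it equals $\Box f'$ for a polynomial $f'$ that does not depend on $x^a$. Put $k_{aa}=f-f'$. The resulting diagonal tensor $k$ satisfies $\Box k=0$ and $\dv k=V$. By \eqref{linEin}, $\bar h=\bar h_0-k$ solves the problem.

For (S) we proceed in two steps. Let $n$ be the unit normal of $\Sigma$.

\emph{Step 1: the constraints.} On $\Sigma$, the one-form $\Ein'(h)(n,\cdot)$ depends only on the variations of the two fundamental forms induced by $h$, and these variations can be prescribed freely. Call this linear differential operator $C$. We show that $C$ is surjective on smooth sections.

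The formal adjoint $C^*$ acts on pairs $\xi=(N,Y)$, consisting of a function and a vector field on $\Sigma$. We recall its structure from \cite{Mon,FMM}. Up to an invertible pointwise linear transformation, its two components are
\[
\nabla^\Sigma_{(i}Y_{j)}+N\,\mathrm{II}_{ij}~,\qquad
\nabla^\Sigma_i\nabla^\Sigma_jN+\ell_{ij}(N,Y,\nabla^\Sigma Y)~,
\]
where $\mathrm{II}$ is the second fundamental form and $\ell$ is pointwise linear. Its smooth kernel is isomorphic to the space of Killing fields of $(M,g)$.

Differentiating the first component and permuting indices expresses all second derivatives of $Y$. We obtain an identity
\begin{equation}\label{prolong}
\nabla^\Sigma\nabla^\Sigma\xi=Q_1(C^*\xi)+Q_2(\xi)~,
\end{equation}
with $Q_1,Q_2$ differential operators of order at most one. Suppose that $\xi$ is a distribution and that $C^*\xi=0$ on a connected open set. By \eqref{prolong}, $\xi$ is smooth there, and $(\xi,\nabla^\Sigma\xi)$ solves a linear ordinary differential equation along every curve. So if $\xi$ vanishes near one point of this set, it vanishes on all of it. This has two consequences.

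First, $C^*$ is injective on compactly supported distributions. For noncompact $\Sigma$ this follows from the property just shown. For compact $\Sigma$ it follows from the absence of Killing fields.

Second, let $\xi$ be compactly supported and let $C^*\xi$ be supported in a compact set $B$. Then $\xi$ is supported in the compact set $\hat B$ obtained by adding to $B$ the relatively compact components of its complement.

For $\xi$ supported in $\hat B$, it follows from \eqref{prolong} that $C^*\xi\in H^s$ implies $\xi\in H^{s+1}$, with
\[
\|\xi\|_{s+1}\leq c\,\big(\|C^*\xi\|_s+\|\xi\|_s\big)~.
\]
By injectivity and Rellich's lemma the last term can be dropped, after enlarging $c$. The polar of a neighbourhood of zero in $C^\infty$ consists of distributions that have a common compact support and are bounded in some $H^s$. The estimate shows that the image of $C^*$ meets each such polar in a weak$^*$ closed set. By the Krein--\v Smulian theorem the image is weak$^*$ closed. A continuous linear map of Fr\'echet spaces whose transpose is injective with weak$^*$ closed image is surjective \cite[Thm.~37.2]{Tr}. Hence $C$ is surjective.

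\emph{Step 2: evolution.} By Step~1 there is a smooth $h_0$ with $\Ein'(h_0)(n,\cdot)=\tau(n,\cdot)$ on $\Sigma$. Adding to $h_0$ the Lie derivative of $g$ along a vector field $Z$ leaves $\Ein'(h_0)$ unchanged and adds $\Box Z$ to $\dv\bar h_0$. We may therefore assume that $\dv\bar h_0=0$.

Solve $P\bar h=-2\tau$ with the Cauchy data of $\bar h_0$, and let $V=\dv\bar h$. By \eqref{linEin},
\[
K(V)=2\big(\Ein'(h)-\tau\big)~.
\]
Taking the divergence gives $\Box V=0$. On $\Sigma$, both $V$ and $\Ein'(h)(n,\cdot)$ depend only on the Cauchy data of $h$. Hence $V=0$ and $K(V)(n,\cdot)=0$ on $\Sigma$. When $V$ vanishes on $\Sigma$ one has $K(V)(n,\cdot)=\nabla_nV$ there. So $V$ has zero Cauchy data. Thus $V=0$ and $\Ein'(h)=\tau$.
\end{proof}

\subsection{Exactness}\label{Sec4.3}

\begin{theorem}\label{exact}
In the settings {\rm(S)} and {\rm(P)}, the vacuum field is unobstructed.
\end{theorem}
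\begin{proof}
The operators $\cL$ and $\cB$ commute with $\dagger$. It is therefore enough to show that every Hermitian pair $(t,\gamma)\in\ker\cB$ lies in $\operatorname{im}\cL$. We subtract elements of $\operatorname{im}\cL$ in three steps. Since $\cB\circ\cL=0$, the pair stays in $\ker\cB$ at each step.

\begin{enumerate}
\item[i.)] By Lemma~\ref{classical}~i.) there is a real variation of the connection, with $e$ fixed, whose linearized torsion is $t$. We may thus assume that $t=0$. The condition $\cB(0,\gamma)=0$ then reads $\nabla^m\gamma_{am}=0$.

\item[ii.)] We next remove the skew part of $\gamma_{am}$. Let $u,v$ be real one-forms, and consider the real variation
\[
\dot e=0~,\qquad\tr\dot\omega=u+iv~,\qquad\dot\omega^{ab}=e^au^b-e^bu^a~.
\]
Since $\dot\omega^a{}_be^b=-u\,e^a$, the linearized torsion vanishes by \eqref{components}. The variation of the curvature is
\[
\dot R^{cd}=\nabla_fu^d\,e^fe^c-\nabla_fu^c\,e^fe^d~.
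\]
Insert it in \eqref{components}, and use \eqref{nu} together with $\epsilon_{adbc}\epsilon^{mfbc}=-2(\delta_a^m\delta_d^f-\delta_a^f\delta_d^m)$. This gives
\begin{equation}\label{uv}
\dot G_{am}=-2\big(\nabla_au_m-g_{am}\nabla^bu_b\big)+(*\dd v)_{am}~,
\end{equation}
where $(*\beta)_{am}=\frac12\epsilon_{ambc}\beta^{bc}$. The skew part of \eqref{uv} is the two-form $-\dd u+*\dd v$.

Every two-form $\beta$ can be written in this way. Indeed, the Hodge operator $\dd\delta+\delta\dd$ is normally hyperbolic up to sign, and in case (P) it acts componentwise as $\pm\Box$. So $\beta=\dd\delta\varphi+\delta\dd\varphi$ for some two-form $\varphi$. Since $\delta=\pm*\dd\,*$, we can take $u=-\delta\varphi$ and $v=\pm*\dd\varphi$. We may thus assume that $t=0$ and that $\gamma_{am}$ is symmetric and divergence-free.

\item[iii.)] By Lemma~\ref{source}, $\gamma=\Ein'(h)$ for some symmetric $h$. Vary the tetrad by $\dot e^a=\frac12h^a{}_be^b$, so that the metric varies by $h$. Let $\dot\omega$ be the corresponding variation of the traceless Levi-Civita connection. By Lemma~\ref{classical}~ii.) the linearized torsion is zero. Since $\Ein(g)=0$, the variation of $\nu^m$ does not contribute to $\dot G$, and $\dot G_{am}=\Ein'(h)_{am}$.
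\end{enumerate}
Hence $(t,\gamma)\in\operatorname{im}\cL$.
\end{proof}

\section{Gravity on Quantum Spacetimes and Quantum Groups}\label{Sec5}

We can now state the existence theorem.

\begin{theorem}\label{main}
Let $(M,g)$ be a connected, oriented, globally hyperbolic Lorentzian four-manifold with $\Ric(g)=0$. Assume that its Cauchy surfaces are noncompact, or that it has no nonzero Killing field. Let $X_0$ be a vacuum field of $g$, and let $\Omega_\hbar$ be any formal deformation of $\Omega(M)$.
\begin{enumerate}
\item[i.)] The Einstein equations \eqref{EE} have a solution in $\Omega_\hbar$ with constant term $X_0$. If the deformation is real, the solution can be chosen real.
\item[ii.)] The solutions with constant term $X_0$ are in bijection with the sequences in the space $\ker\cL$ of classical linearized solutions. In particular, they are in bijection with the solutions of the undeformed equations over $\mathbb C[[\hbar]]$ with the same constant term.
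\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{exact}, $X_0$ is unobstructed. Apply Proposition~\ref{lifting} to $\Omega_\hbar$ and to the trivial deformation.
\end{proof}

\begin{remark}\rm
The space $\ker\cL$ contains all solutions of $\Ein'(h)=0$, and hence the Lie derivatives of $g$ along all vector fields. So the freedom that classically comes from diffeomorphisms is still present in the set of solutions, although diffeomorphisms do not act by automorphisms of $\Omega_\hbar$. By \eqref{uv}, the additional abelian field obeys the source-free Maxwell equations $\dd u=*\dd v$ at the linearized level.
\end{remark}

\begin{example}\rm
The Kruskal spacetime and the exterior of a subextremal Kerr black hole are globally hyperbolic, with noncompact Cauchy surfaces. Their underlying manifold $\mathbb R^2\times S^2$ is diffeomorphic to open subsets of $\mathbb R^4$ and of $U(2)$. By Examples~\ref{twist} and \ref{GLq} they can be deformed along every Drinfeld twist, on Moyal space in any global coordinates, and on the quantum group $GL_q(2)$ with $q=e^\hbar$.

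More generally, each point of a vacuum spacetime has a globally hyperbolic neighbourhood with noncompact Cauchy surfaces. For deformations given by differential and bidifferential operators, every Lorentzian vacuum metric in dimension four can therefore be deformed locally.
\end{example}

We now treat $GL_q(2)$ without expanding in $q$. The field $X_0=(\dd x,0,0)$ solves \eqref{EE} on the calculus $\Omega_q$ of Example~\ref{GLq}. At this solution
\[
\cL(\dot e,\dot\omega,\dot\omega')=\big(\dd\dot e+\dot\omega\,\dd x-\dd x\,\dot\omega'\,,\;-i(\dd\dot\omega\,\dd x-\dd x\,\dd\dot\omega')\big)~,\qquad\cB(t,\gamma)=\dd\gamma~.
\]
Give weight one to the generators $x_{ij}$ and $\dd x_{ij}$. Say that a variation has weight $k$ if $\dot e$ has weight $k$ and $\dot\omega,\dot\omega'$ have weight $k-1$. Then \eqref{complex} is a direct sum of finite-dimensional complexes, one for each weight.

\begin{theorem}\label{fixedq}
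Let $q$ be transcendental. Then $X_0=(\dd x,0,0)$ is unobstructed on $\Omega_q$, and in each weight $\ker\cL$ has the same dimension as for $q=1$. For every $X_1\in\ker\cL$, the Einstein equations on $GL_q(2)$ have a solution
\[
X_0+\kappa X_1+\kappa^2X_2+\cdots~,
\]
with $\kappa$ a formal parameter and all $X_n$ in $\Omega_q$.
\end{theorem}
\begin{proof}
Fix a weight, and let $m$ be the dimension of the middle term of \eqref{complex} in this weight. By Example~\ref{GLq}~i.), $m$ does not depend on $q$. In the basis of ordered monomials, $\cL$ and $\cB$ are matrices of rational functions of $q$ with algebraic coefficients, regular at $q=1$. Their ranks at a transcendental $q$ are therefore at least their ranks at $q=1$.

At $q=1$ we are in the setting (P), so the two ranks add up to $m$ by Theorem~\ref{exact}. For every $q$ their sum is at most $m$, because $\cB\circ\cL=0$. Hence at a transcendental $q$ both ranks have their classical values, and the complex is exact.

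For the last claim, apply Proposition~\ref{lifting} to the trivial deformation $\Omega_q[[\kappa]]$. The equation at first order is $\cL X_1=0$, so $X_1$ can be prescribed in $\ker\cL$.
\end{proof}

Some of these series terminate and give exact solutions, for all $q$ allowed in Example~\ref{GLq}.

\begin{example}[Plane-fronted waves on $GL_q(2)$]\rm
Let $H$ be any polynomial in the row $(x_{21},x_{22})$, and $H'$ any polynomial in the column $(x_{12},x_{22})$. By Example~\ref{GLq}~iii.) there are unique polynomials $F$ in that row and $F'$ in that column with
\[
\dd H\,\dd x_{22}=-F\,\dd x_{22}\,\dd x_{21}~,\qquad\dd x_{22}\,\dd H'=-\dd x_{12}\,\dd x_{22}\,F'~.
\]
Set $\phi=H\,\dd x_{22}+\dd x_{22}\,H'$, $\alpha=F\,\dd x_{22}$, $\alpha'=\dd x_{22}\,F'$, and
\[
e=\dd x+\begin{pmatrix}\phi&0\\0&0\end{pmatrix},\qquad
\omega=\begin{pmatrix}0&\alpha\\0&0\end{pmatrix},\qquad
\omega'=\begin{pmatrix}0&0\\\alpha'&0\end{pmatrix}.
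\]
The entries of $e$ form a left and a right basis of $\Omega^1_q$, because $\phi$ lies in the left and in the right span of $\dd x_{12},\dd x_{21},\dd x_{22}$. The torsion is
\[
T=\begin{pmatrix}\dd\phi+\alpha\,\dd x_{21}-\dd x_{12}\,\alpha'&\alpha\,\dd x_{22}\\-\dd x_{22}\,\alpha'&0\end{pmatrix}=0~.
\]
We have $R=\dd\omega$, so the only possibly nonzero entries of $Re$ are $\dd\alpha\,\dd x_{21}$ and $\dd\alpha\,\dd x_{22}$. These are three-forms on a quantum plane, hence zero. By Theorem~\ref{conservation}~ii.), $G=0$.

The solutions are in general curved. For $H=x_{21}^2$, the form $\dd\alpha$ is a nonzero multiple of $\dd x_{21}\,\dd x_{22}$. At $q=1$ we recover the vacuum pp-waves with polynomial profiles, with both helicities.
\end{example}

Theorem~\ref{conservation} also applies to the $4D_\pm$ calculi on $SL_q(2)$ considered in \cite{AW}. These are not deformations of the forms on a four-manifold, and our existence theorems do not cover them.

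\subsection*{Comparison with the metric equations}

We finish by showing that the analogue of Theorem~\ref{main} is false for the metric equations of twisted gravity \cite{ABDMSW,As1}. On Moyal space these are $\Ric^\star=0$, where, up to the overall sign of the Ricci tensor,
\begin{align*}
\Gamma^\sigma_{\mu\nu}&=\tfrac12\big(\partial_\mu g_{\nu\beta}+\partial_\nu g_{\mu\beta}-\partial_\beta g_{\mu\nu}\big)\star g^{\beta\sigma}~,\\
\Ric^\star_{\mu\rho}&=\partial_\sigma\Gamma^\sigma_{\mu\rho}-\partial_\mu\Gamma^\sigma_{\sigma\rho}+\Gamma^\beta_{\mu\rho}\star\Gamma^\sigma_{\sigma\beta}-\Gamma^\beta_{\sigma\rho}\star\Gamma^\sigma_{\mu\beta}~.
\end{align*}
Here $g^{\beta\sigma}$ is the $\star$-inverse of the symmetric matrix $g_{\mu\nu}$. Let $M$ be the interior of the future light cone in Minkowski space, and let $g_0=(x\cdot x)^{-2}\eta$. This is the pullback of $\eta$ by the inversion $y=x/(x\cdot x)$. So $(M,g_0)$ is flat and satisfies the hypotheses of Theorem~\ref{main}. In fact $(\dd y,0,0)$ solves \eqref{EE} exactly.

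\begin{proposition}
If $\theta\neq0$, no symmetric $g=g_0+\hbar g_1+\cdots$ satisfies $\Ric^\star=0$ modulo $\hbar^2$.
\end{proposition}
\begin{proof}
The contribution of $g_1$ at order $\hbar$ is the classical linearized Ricci tensor, which is symmetric. To compute the skew part at this order we may therefore take $g=f\eta$, with $f=(x\cdot x)^{-2}$. Put $a_\mu=\partial_\mu f\star f^{-1}$, where $f^{-1}$ is the $\star$-inverse. Then
\[
\Gamma^\sigma_{\mu\nu}=\tfrac12\big(a_\mu\delta^\sigma_\nu+a_\nu\delta^\sigma_\mu-a^\sigma\eta_{\mu\nu}\big)~,\qquad
\Gamma^\sigma_{\sigma\rho}=2a_\rho~,\qquad
\partial_\mu a_\rho-\partial_\rho a_\mu=[a_\mu,a_\rho]_\star~,
\]
and
\[
\Gamma^\beta_{\sigma\rho}\star\Gamma^\sigma_{\mu\beta}=a_\rho\star a_\mu+\tfrac12\,a_\mu\star a_\rho-\tfrac12\,\eta_{\mu\rho}\,a^\beta\star a_\beta~.
\]
The first and third terms of $\Ric^\star$ are symmetric. Hence
\[
\Ric^\star_{\mu\rho}-\Ric^\star_{\rho\mu}=-\tfrac32\,[a_\mu,a_\rho]_\star
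=-\tfrac{3i\hbar}{2}\,\theta^{\alpha\beta}\,(\partial_\alpha\partial_\mu\log f)\,(\partial_\beta\partial_\rho\log f)+O(\hbar^2)~.
\]
The Hessian of $\log f$ is $-4(x\cdot x)^{-1}\big(\eta_{\mu\nu}-2x_\mu x_\nu/(x\cdot x)\big)$, which is invertible. So the coefficient of $\hbar$ is a nonzero matrix at every point of $M$.
\end{proof}

\end{document}
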